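\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\title{Transverse Spectra of Hadrons in Central $AA$ Collisions from Exact
Non-Conformal Hydrodynamics, and Their Crossing with the pQCD Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine analytically how the low-$p_T$ hadron spectrum, and its crossing
with the pQCD spectrum, change with the produced entropy $S$. For a resonance
gas with a limiting temperature $T_H$ we obtain an exact, globally smooth
solution of boost-invariant hydrodynamics with radial flow. It gives the spectra
at every $S$ and every decoupling temperature, and their inverse slope stays
below $10T_H/3$. For a bag-model plasma followed by an arbitrary equation of
state we construct the bulk of the flow as a series convergent at large $S$.
There the inverse slope grows as $S^{1/3}$, with a coefficient independent of
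the phase transition and of the decoupling temperature.
\end{abstract}

\section{Introduction}

Hadron spectra in nuclear collisions have a thermal component, shaped by
collective flow, and a hard component from quenched jets. Eskola, Honkanen,
Niemi, Ruuskanen and R\"as\"anen~\cite{EHNRR} computed both, using
EKRT initial conditions~\cite{EKRT} and a bag-model equation of state (EoS).
They found that the components cross at $p_T\sim3\dots4$~GeV at RHIC and at
$5\dots6$~GeV at the LHC. Later work has added viscosity and
fluctuations~\cite{NEP}, concurrent minijet evolution~\cite{PSJG} and
coalescence~\cite{ZKCLW,SK}. These calculations are numerical, and each refers
to a chosen energy, EoS and decoupling temperature.

The analytic standard for a finite, boost-invariant fireball is Gubser's
flow~\cite{Gubser,GY}. Its spectra were studied in~\cite{SS} and, for early
decoupling, in~\cite{HNTX}. This flow and its relatives~\cite{Groz} need a
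conformal EoS, which is a poor approximation where the hadrons are emitted.
Solutions with a varying or vanishing speed of sound are known for flows of
Hubble type~\cite{Biro,CNL}, which do not accelerate; see~\cite{CBNS} for recent
accelerating solutions. We know of no exact solution that combines boost
invariance, finite entropy per unit rapidity, radial acceleration and a
temperature-dependent speed of sound.

We give such a solution and derive its spectra. We then treat every EoS that is
of bag type above $T_c$, including that of~\cite{EHNRR}, at large entropy.
Together the two results show what makes the hydrodynamic $p_T$ region widen
with energy. For a hard component that scales as specified below, the region
grows as $S^{1/3}$ in a plasma but stays bounded in matter with a limiting
temperature. The link between the growth of $p_T$ with multiplicity and the EoS
goes back to Van Hove~\cite{VH}, and was made quantitative for
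$\langle p_T\rangle$ in~\cite{GGLO}. The mechanism behind our large-$S$
expansion is the frozen pulse of astrophysical fireballs~\cite{PSN}.

\section{Models}

\subsection{Initial state + hydrodynamics + decoupling}

We consider an ideal fluid at zero chemical potential, boost invariant and
azimuthally symmetric, with temperature $T$, entropy density $s$ and transverse
rapidity $\rho$. For continuous flows the equations of motion are~\cite{Baym}
\[
\partial_\tau(\tau rs\cosh\rho)+\partial_r(\tau rs\sinh\rho)=0,\qquad
\partial_\tau(T\sinh\rho)+\partial_r(T\cosh\rho)=0 .
\]
They state that the two forms
\begin{equation}
\omega_S=\tau rs\,(\cosh\rho\,dr-\sinh\rho\,d\tau),\qquad
\omega_T=T(\cosh\rho\,d\tau-\sinh\rho\,dr)
\label{forms}
\end{equation}
are closed. The matter starts from rest with Gubser's profile,
\begin{equation}
\rho\to0,\qquad \tau s\to\frac{S}{\pi R^2(1+r^2/R^2)^2}\qquad(\tau\to0),
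\label{init}
\end{equation}
where $S$ is the entropy per unit rapidity. Saturation enters only through $S$.
In the EKRT model $S\propto A^{0.92}(\sqrt{s_{NN}})^{0.38}$~\cite{EKRT}.

We use two kinds of EoS. The first is a \emph{Hagedorn gas},
\begin{equation}
s=\frac{\sigma T^3}{(1-T/T_H)^2\,(1+T/2T_H)},\qquad
c_s^2=\frac{d\ln T}{d\ln s}
=\frac13\Big(1-\frac{T}{T_H}\Big)\Big(1+\frac{T}{2T_H}\Big).
\label{eos}
\end{equation}
The double pole is that of a mass spectrum
$\propto m^{-3/2}e^{m/T_H}$~\cite{Hag}. With $T_H=225$~MeV one has
$c_s^2=0.20$ at $120$~MeV and $0.15$ at $150$~MeV, values typical of a
resonance gas. The limit $T_H\to\infty$ is conformal.

The second is a \emph{plasma} EoS. It has $s=\sigma T^3$ above $T_c$, as in the
bag model. For $s<s_Q=\sigma T_c^3$ the speed of sound is any piecewise
continuous function of $s$ with $0\le c_s^2\le c_0^2<1$. A mixed phase,
$c_s=0$, is allowed. For both kinds we define
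\begin{equation}
T_*=\Big(\frac{S}{4\pi\sigma R^3}\Big)^{1/3}.
\end{equation}

Hadrons of mass $m$ and degeneracy $g$ decouple on an isotherm $T=T_{dec}$.
We use Boltzmann statistics and consider direct emission only. The Cooper--Frye
formula~\cite{CF} then reads
\begin{equation}
N(p_T)\equiv\frac{dN}{dy\,d^2p_T}
=\frac{g}{2\pi^2}\int\tau r\,\big[m_TK_1I_0\,dr-p_TK_0I_1\,d\tau\big].
\label{cf}
\end{equation}
The integral runs outwards. The argument of $K_{0,1}$ is $m_T\cosh\rho/T$ and
that of $I_{0,1}$ is $p_T\sinh\rho/T$. In formulas for spectra, $T$ and $s$
denote their values at decoupling.

\subsection{The hard component}

In and above the crossing region we take the fragmentation spectrum to be
\begin{equation}
N_{hard}(p_T)=B\,p_T^{-n},\qquad n>2 .
\label{hard}
\end{equation}
The constant $B$ contains the $K$-factor and the energy losses. It is an input
here, so the results do not rely on a particular model of quenching.

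\section{Results}

\subsection{Exact flow of the Hagedorn gas}

Let $\chi>0$ and $\theta\ge0$ with $\chi+\theta<\pi$, and set
\begin{align*}
&\Omega=\cos\chi+\cos\theta,\qquad J(\chi)=\int_0^\chi\sin^{2/3}\chi'\,d\chi',\\
&\ell=\frac{RT_*}{2T_H},\qquad L=R+2\ell J(\chi),\qquad
X=\frac{L\sin^{1/3}\chi}{\ell\,\Omega}.
\end{align*}
Our first result is that, for all $S$, $R$ and $T_H$,
\begin{equation}
\boxed{\begin{aligned}
&\tau=\frac{L\sin\chi}{\Omega}+3\ell\sin^{2/3}\chi,\qquad
r=\frac{L\sin\theta}{\Omega},\\
&\sinh\rho=\frac{\sin\chi\sin\theta}{\Omega},\qquad
T=\frac{2T_H}{X+2}
\end{aligned}}
\label{sol}
\end{equation}
solves the equations of motion with the EoS (\ref{eos}) and the initial state
(\ref{init}). It is smooth for all $\tau>0$ and $r\ge0$. For $T_H\to\infty$ it
becomes Gubser's flow, $T=T_*\Omega\sin^{-1/3}\chi$.

To verify this, note that
\begin{equation}
\cosh\rho=\frac{1+\cos\chi\cos\theta}{\Omega}=\cos\chi+D,\qquad
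D\equiv\frac{\sin^2\chi}{\Omega}.
\label{cosh}
\end{equation}
Let $e_0=(\cosh\rho,\sinh\rho)$ and $e_1=(\sinh\rho,\cosh\rho)$.
Differentiating (\ref{sol}) with $L'=2\ell\sin^{2/3}\chi$ gives
\begin{equation}
\partial_\chi(\tau,r)=\Big(\frac L\Omega+\frac{2\ell}{\sin^{1/3}\chi}\Big)e_0
=\frac{\ell\,(X+2)}{\sin^{1/3}\chi}\,e_0,\qquad
\partial_\theta(\tau,r)=\frac L\Omega\,e_1 .
\label{frame}
\end{equation}
Thus $\theta$ labels the streamlines. Moreover
$\tau=\ell\,(X+3)\sin^{2/3}\chi$, and (\ref{eos}) becomes
$s=8\sigma T_H^3/[X^2(X+3)]$. Therefore
$\tau s\,(L/\Omega)^2=8\sigma T_H^3\ell^3=S/4\pi$, and
\begin{equation}
\omega_S=\frac{S}{4\pi}\sin\theta\,d\theta,\qquad
\omega_T=RT_*\sin^{-1/3}\chi\,d\chi .
\label{closed}
\end{equation}
Both forms are closed, so the equations of motion hold.

It remains to check that $(\chi,\theta)$ cover the whole region $\tau>0$ once.
A curve of constant $\chi$ is the half hyperbola
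\[
\tau=3\ell\sin^{2/3}\chi-L\cot\chi+\sqrt{r^2+L^2/\sin^2\chi},\qquad r\ge0 .
\]
At fixed $r$, Eq.~(\ref{frame}) gives $\partial\tau/\partial\chi>0$. The
right-hand side tends to $0$ as $\chi\to0$ and to $\infty$ as $\chi\to\pi$.
The map is thus one-to-one and onto, and by (\ref{frame}) it is nowhere
degenerate. For $\chi\to0$ we have $r\to R\tan(\theta/2)$, $\rho\to0$ and
$\tau s\to S\Omega^2/4\pi R^2$, which is (\ref{init}).

\subsection{Spectra at any decoupling temperature}

Put $h=1-T/T_H=X/(X+2)$. An isotherm is a curve of constant $X$, and on it
\begin{equation}
D(\chi)=\frac{h}{T}\,\frac{T_*\sin^{5/3}\chi}{1+T_*J(\chi)/T_H},\qquad
\cos\theta=\frac{\sin^2\chi}{D}-\cos\chi .
\label{iso}
\end{equation}
The derivatives of $X$ are
\[
\partial_\chi\ln X=\frac{\sin\chi}{h\Omega}+\frac{\cot\chi}{3},\qquad
\partial_\theta\ln X=\frac{\sin\theta}{\Omega}.
\]
By (\ref{frame}) the isotherm moves inwards through the fluid with the speed
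\begin{equation}
V=h\,\frac{\partial_\chi\ln X}{\partial_\theta\ln X}
=\frac{\cosh\rho-(1-h/3)\cos\chi}{\sinh\rho}.
\label{V}
\end{equation}
Since $(\cosh\rho-k)/\sinh\rho\ge\sqrt{1-k^2}$ for $|k|<1$, we have $V>0$ and
\begin{equation}
V^2\ge\frac{h(6-h)}9>\frac{h(3-h)}6=c_s^2 .
\label{super}
\end{equation}
Every isotherm is therefore supersonic. No sound wave can carry information
from the decoupled matter back into the fluid.

Along a streamline $X$ increases from $0$ to $\infty$, so each streamline
crosses the isotherm once. On the isotherm $\chi$ runs from $0$ at
$\theta=\pi$ to a value $\chi_f$ at $\theta=0$, with $d\theta=-V\,d\chi/h$.
Equations (\ref{frame}) and (\ref{closed}) give the surface element
$\tau r\,(d\tau,dr)=(S/4\pi s)(e_1-e_0/V)\sin\theta\,d\theta$. Hence
\begin{align}
N(p_T)=\frac{gS}{8\pi^3sh}\int_0^{\chi_f}\!d\chi\,\sin\theta\,
\big[&m_T(V\cosh\rho-\sinh\rho)K_1I_0\nonumber\\
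&-p_T(V\sinh\rho-\cosh\rho)K_0I_1\big].
\label{spec}
\end{align}
All functions in the integrand are given by (\ref{cosh}), (\ref{iso}) and
(\ref{V}). No early-time or small-velocity approximation has been made.

The tail of the spectrum comes from the fastest point of the isotherm.
From (\ref{cosh}) and (\ref{iso}),
\[
\sin\chi\,\frac{d\cosh\rho}{d\chi}
=-\sin^2\chi+\frac53D\cos\chi-\frac{2D^2}{X}.
\]
At a zero of this expression $\cos\chi>0$ and $D'=\sin\chi$. Differentiating
once more there gives $d^2\cosh\rho/d\chi^2=-\kappa$, where
\[
\kappa=\frac{\cos\chi}{3}+\Big(\frac53+\frac4X\Big)D>0 .
\]
Every critical point of $\cos\chi+D(\chi)$ in $(0,\pi)$ is thus a
non-degenerate maximum, so there is at most one. There is one in $(0,\chi_f)$,
because $\rho$ vanishes at both ends.

For large $p_T$ the bracket in (\ref{spec}) behaves as
\[
\frac{T(1+V)e^{-\rho}}{2\sqrt{\cosh\rho\sinh\rho}}\,
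\exp\big(-p_Te^{-\rho}/T\big).
\]
Laplace's method then yields
\begin{equation}
N(p_T)=\frac{\mathcal A}{\sqrt{p_T}}\,e^{-p_T/\Theta}\,[1+O(1/p_T)],\quad
\mathcal A=\frac{gST(1+V)\sin\theta}{16\pi^3sh\,e^{\rho}}
\sqrt{\frac{2\pi\Theta}{\kappa\cosh\rho}},
\label{tail}
\end{equation}
with $\mathcal A$ evaluated at the maximum. The inverse slope
$\Theta=Te^{\rho_{max}}$ is
\begin{equation}
\Theta=U+\sqrt{U^2-T^2},\qquad
U=\max_{0<\chi<\pi}\Big[T\cos\chi+\Big(1-\frac T{T_H}\Big)
\frac{T_*\sin^{5/3}\chi}{1+T_*J(\chi)/T_H}\Big].
\label{slope}
\end{equation}

The expression in brackets increases with $T_*$ and with $T_H$. So the spectrum
hardens strictly with the entropy, and with the stiffness of the EoS. It cannot
harden indefinitely. We have
$J\ge\int_0^\chi\sin^{2/3}\chi'\cos\chi'\,d\chi'=\frac35\sin^{5/3}\chi$, and so
\begin{equation}
U<\frac{5T_H-2T}{3},\qquad \Theta<\frac{10}{3}\,T_H\qquad
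\text{for all } S \text{ and } R .
\label{sat}
\end{equation}
The first bound is approached as $T_*\to\infty$, by taking $\chi$ small. The
second is approached if also $T\to0$. For $T_H=225$~MeV and $T_{dec}=150$~MeV
the first bound gives $\Theta<0.51$~GeV.

We shall also need a bound that is uniform in $S$. Use $K_0\le K_1$,
$I_1(z)\le I_0(z)\le e^z$, $K_1(z)<2e^{-z}$ for $z\ge1$, and $V>c_s$. Then
(\ref{spec}) gives
\begin{equation}
N(p_T)\le\frac{gS}{2\pi^3s}\Big(1+\frac1{c_s}\Big)\frac\Theta T\,
m_T\,e^{-p_T/\Theta}\qquad(p_T\ge T).
\label{bound}
\end{equation}

\subsection{Plasma followed by an arbitrary equation of state}

Above $T_c$ we use (\ref{sol}) with $T_H=\infty$. By (\ref{super}) the isotherm
$T=T_c$ has $V\ge\sqrt5/3>1/\sqrt3$, so sound from the cooler matter does not
disturb this solution. We now continue it down to decoupling. Define
\[
\delta=\frac{T_c}{T_*},\qquad \xi=\frac{\tau-r}{R},\qquad
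w=\delta\,\frac{\tau+r}{R},\qquad \vartheta=\frac{Te^\rho}{T_*}.
\]
Our second result is the following. Fix the EoS, the decoupling point and any
$\xi_0>0$. There is a $\delta_0>0$ such that for $\delta<\delta_0$ the flow in
the layer $|\xi|\le\xi_0$ has a shock-free continuation to decoupling, given by
a convergent power series in $\delta$. On every isotherm down to decoupling,
\begin{equation}
\vartheta=\frac{2}{(1+\xi^2)^{5/6}}+O(\delta),\qquad
\boxed{\;\Theta=\max_{|\xi|\le\xi_0}Te^\rho=2T_*\,[1+O(\delta^2)]\;}
\label{univ}
\end{equation}
As $\delta\to0$ the layer carries the fraction $\mu_0=\xi_0/\sqrt{1+\xi_0^2}$ of
the entropy, which can be chosen arbitrarily close to one.

To show this we use $\lambda=\ln(s_Q/s)\in[0,\lambda_{dec}]$ as the time
variable. Then $t=T/T_c$ and $\nu=(s/s_Q)/t$ are known functions of $\lambda$,
\[
\frac{d\ln t}{d\lambda}=-c_s^2,\qquad \frac{d\ln\nu}{d\lambda}=-(1-c_s^2).
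\]
With $Q=(w^2-\delta^2\xi^2)\,\nu\vartheta$ the forms (\ref{forms}) become
\begin{equation}
\omega_T=\frac{RT_*}{2}\Big(\vartheta\,d\xi+\delta\,\frac{t^2}{\vartheta}\,dw\Big),
\qquad
\omega_S=-\frac{S}{32\pi}\,Q\Big(d\xi-\delta\,\frac{t^2}{\vartheta^2}\,dw\Big).
\label{forms2}
\end{equation}
Take $(\lambda,\xi)$ as coordinates and write
$\{F,G\}=\partial_\lambda F\,\partial_\xi G-\partial_\xi F\,\partial_\lambda G$.
The forms are closed if and only if
\begin{equation}
\partial_\lambda\vartheta=-\delta\,\{t^2/\vartheta,\,w\},\qquad
\partial_\lambda Q=\delta\,\{Qt^2/\vartheta^2,\,w\},\qquad
w=\sqrt{\delta^2\xi^2+\frac{Q}{\nu\vartheta}} .
\label{sys}
\end{equation}

In Gubser's flow $(\tau\pm r)/R=\tan[(\chi\pm\theta)/2]$. The data at
$\lambda=0$ are therefore
\begin{equation}
(w+\delta\xi)(w^2+\delta^2)(1+\xi^2)=8,\qquad
\vartheta^2=\frac{w^2+\delta^2}{1+\xi^2}.
\label{data}
\end{equation}
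By the implicit function theorem they are holomorphic in $(\xi,\delta)$ near
$[-\xi_0,\xi_0]\times\{0\}$. At $\delta=0$ they reduce to
\[
\vartheta_0=2(1+\xi^2)^{-5/6},\qquad Q_0=8(1+\xi^2)^{-3/2}.
\]

Let $Z=(\vartheta,Q)$. The right-hand sides in (\ref{sys}) are linear in
$\partial_\lambda Z$, with coefficients of order $\delta$. For small $|\delta|$
they can be solved to give
\[
\partial_\lambda Z=\delta\,F(\lambda,\xi,Z,\partial_\xi Z,\delta).
\]
The EoS enters $F$ only through its dependence on $\lambda$, which is bounded
and piecewise continuous. In all other arguments $F$ is holomorphic and bounded
near the data. This is why a phase transition causes no difficulty.

We use the Cauchy--Kovalevskaya theorem in the following form~\cite{CK}.
Let the right-hand side of a first-order system be continuous in time, and
bounded and holomorphic in its other arguments on a complex neighbourhood of
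holomorphic data. Then there is a unique solution holomorphic in the space
variables and parameters. Its lifetime depends only on the bound and on the
size of the neighbourhood.

Put $\delta=\delta_0\zeta$ with complex $|\zeta|<1$, and take $\delta_0\lambda$
as time. The bounds are then independent of $\delta_0$, while the required
lifetime is $\delta_0\lambda_{dec}$. For small $\delta_0$ the theorem, applied in
turn on each interval where $c_s$ is continuous, gives a solution up to
decoupling. This solution is holomorphic in $\delta$, so its power series
converges. Each coefficient follows from the previous ones by an integration
over $\lambda$.

At $\delta=0$ we have $Z=(\vartheta_0,Q_0)$ for all $\lambda$. This proves the
first part of (\ref{univ}), and $Q_0$ in (\ref{forms2}) gives the entropy
fraction $\mu_0$. Also $\partial_\lambda\ln w=(1-c_s^2)/2+O(\delta)>0$, so
$(\lambda,\xi)$ are valid space-time coordinates.

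Finally, (\ref{sys}) and (\ref{data}) are invariant under
$(\xi,\delta)\to(-\xi,-\delta)$, and by uniqueness so is the solution. The
maximum of $\vartheta_0$ at $\xi=0$ is non-degenerate. Hence
$\max_\xi\vartheta$ is an analytic and even function of $\delta$, which proves
the second part of (\ref{univ}). As a check, (\ref{slope}) with $T_H=\infty$
gives $\Theta=2T_*[1+T^2/20T_*^2+\dots]$.

The spectrum emitted by the layer has a limit as well. At fixed $x=p_T/T_*>0$
the Bessel arguments in (\ref{cf}) are of order $\delta^{-2}$. Up to relative
errors $O(\delta^2)$, both $m_TK_1I_0$ and $p_TK_0I_1$ equal
\[
Te^{-\rho}\exp\Big(-\frac x\vartheta-\frac{m^2\vartheta}{4T^2x}\Big).
\]
On the isotherm $dr-d\tau=R\,|d\xi|$, whereas $dr$ and $d\tau$ are
$O(R\,d\xi/\delta)$. With $\mu=\xi/\sqrt{1+\xi^2}$, Eq.~(\ref{forms2}) gives
$\tau rR\,|d\xi|\to(S/2\pi s)\,e^{-\rho}\,|d\mu|$. Thus
\begin{align}
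&N(p_T)=\frac{S}{T_*^2}\,\Phi(x)\,[1+O(\delta)],\nonumber\\
&\Phi(x)=\frac{gT^3}{4\pi^3s}\int_{-\mu_0}^{\mu_0}\frac{d\mu}{\vartheta_0^2}\,
\exp\Big(-\frac x{\vartheta_0}-\frac{m^2\vartheta_0}{4T^2x}\Big),\qquad
\vartheta_0=2(1-\mu^2)^{5/6}.
\label{Phi}
\end{align}
The latent heat, the hadronic speed of sound and $T_{dec}$ affect only the
normalization and the ratio $m/T_{dec}$. They drop out of the slope of the tail.

This construction leaves out the core, $\xi>\xi_0$, and the outermost matter,
$\xi<-\xi_0$. Shocks can form where faster mixed-phase matter overtakes slower
matter. In applying (\ref{univ}) and (\ref{Phi}) to a whole fireball we assume
that such shocks do not enter the hotter matter or the layer, and that the
omitted regions do not change the tail. No such assumption is needed for the
Hagedorn gas.

\subsection{The crossing region}

Let $p_\times$ be the largest momentum at which the two components are equal.
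For a given flow, (\ref{hard}) and (\ref{tail}) give
\begin{equation}
p_\times=z\,\Theta,\qquad z-\big(n-\tfrac12\big)\ln z=\ln\Lambda+O(1/z),\qquad
\Lambda=\frac{\mathcal A\,\Theta^{n-1/2}}{B},
\label{cross}
\end{equation}
when $\Lambda$ is large. Uncertainties in the $K$-factor and in the energy loss
thus enter only logarithmically, and the scale of $p_\times$ is set by $\Theta$.

Now increase $S$ at fixed $R$, and let
\[
b=\frac{B}{S\,T_*^{\,n-2}}
\]
measure the hard yield per unit entropy at the scale $T_*$. For the plasma the
limit (\ref{Phi}) reduces the crossing condition to $x^n\Phi(x)=b$. At any fixed
$b<\max_xx^n\Phi(x)$ we therefore have
\begin{equation}
p_\times\propto T_*\propto S^{1/3}/R ,
\label{law}
\end{equation}
whatever the EoS below $T_c$. A decreasing $b$ makes the growth faster.

For the Hagedorn gas, (\ref{sat}) and (\ref{bound}) show that the thermal
component can dominate at $p_T\ge T$ only if
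\[
m_T\,p_T^{\,n}\,e^{-3p_T/10T_H}\ge\text{const}\cdot B/S ,
\]
with a constant independent of $S$ and $R$. So $p_\times$ stays bounded whenever
$B/S$ is bounded away from zero. This includes the case of fixed $b$. With the
same scaling of the hard component, the hydrodynamic region widens without limit
for the plasma and remains bounded for the Hagedorn gas.

With the EKRT multiplicity, $T_*\propto(\sqrt{s_{NN}})^{0.13}$, almost
independently of $A$. This is a factor $1.5$ from $200$ to $5500$~GeV. At fixed
$b$, Eq.~(\ref{law}) turns a crossing at $3\dots4$~GeV into one at about
$4.5\dots6$~GeV, close to the $5\dots6$~GeV of~\cite{EHNRR}. This comparison is
only an estimate. For $S\approx10^4$, $R=4.3$~fm and three massless flavours one
has $\delta\approx1$, and we have not shown that the series converges there.

The limit spectrum also quantifies the double counting discussed
in~\cite{EHNRR}. Suppose that partons carrying a small fraction $f$ of the
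initial energy, distributed like the rest, are counted in both components.
Since $s\propto\epsilon^{3/4}$ in the early plasma, $S$ is then too large by the
fraction $3f/4$. In the tail of (\ref{Phi}),
$\partial\ln N/\partial\ln S=1/2+p_T/3\Theta$. To first order in $f$, the
thermal yield is thus overestimated by the fraction $f\,(3/8+p_T/4\Theta)$.
For $f=5$~\% and $p_T=10\,\Theta$ this is $14$~\%.

\section{Conclusions}

We have solved boost-invariant hydrodynamics with radial flow exactly for a
Hagedorn gas. The solution extends Gubser's flow, with the same initial state,
to a speed of sound that falls from $1/\sqrt3$ to zero. It gives the direct
spectrum of every hadron species at any entropy and decoupling temperature, with
an inverse slope that rises with the entropy and saturates.

For a bag-model plasma and any EoS below $T_c$, we have constructed the bulk of
the flow at large entropy. Its inverse slope is
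$2(S/4\pi\sigma R^3)^{1/3}$, up to corrections of relative order $T_c^2/T_*^2$.
The outward shift of the crossing, computed in~\cite{EHNRR} from two energies,
becomes a scaling law at fixed $b$. This law rests on the unlimited temperature
of the plasma and not on the details of hadronization.

These results do not replace numerical calculations at RHIC and the LHC. The
fluid is ideal, resonance decays are omitted, and the profile (\ref{init}) is
more diffuse than a nuclear one. The plasma result is established only for small
$\delta$, and it describes a whole fireball only under the assumption stated at
the end of Section~3.3.

\end{document}
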